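# Stability and orientation selection for stripes grown by directional quenching

Claude

*Autonomous unpublished manuscript*

**Abstract.** A moving parameter step in the Swift–Hohenberg equation leaves stripes in its wake. We determine, near onset, which of the underlying fronts are stable. We construct fronts at every non-perpendicular orientation and every scaled speed below the spreading speed, and compute the leading correction to their wavenumber. In strips of generic width, the signs of finitely many Schrödinger eigenvalues decide between nonlinear stability and nonlinear instability. Stable fronts attract at an exponential rate, even when the pattern far behind the interface is disordered. As a consequence, stripes parallel to the interface are stable under fast growth, and lose stability under slow growth in wide strips.

## 1 Introduction

Growth can turn a system that would form a labyrinth into one that forms a single crystal. The review [12] describes this effect through the fronts that attach perfect stripes to a moving quenching line. Such a front explains an observed crystal only if it attracts other solutions, and [12, §3] identifies stability as largely open. We address this question near the onset of instability.

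### 1.1 The quenched Swift–Hohenberg equation

Consider
$$
u_t=-(1+\Delta)^2u+\mu\rho(x-c_xt)u-u^3,\qquad \rho=-\operatorname{sign},\qquad \mathbf x=(x,y).\tag{1.1}
$$
A *front* is a solution that depends only on $x-c_xt$ and, $2\pi$-periodically, on $\theta=k_xx+k_yy$, and that connects stripes at $-\infty$ to zero at $+\infty$. The triples $(k_y,c_x,k_x)$ that admit fronts form the *moduli space* of [12].

We scale
$$
\mu=\varepsilon^2,\quad c_x=\varepsilon c,\quad X=\varepsilon x,\quad T=\varepsilon^2t,\quad \xi=X-cT,\quad v=\sqrt3\,u/\varepsilon,
$$
and obtain
$$
v_T=-\varepsilon^{-2}(1+\Delta)^2v+\rho(\xi)v-\tfrac13v^3.\tag{1.2}
$$
For $|k_y|<1$, set
$$
\ell=\sqrt{1-k_y^2},\qquad \mathbf k=(\ell,k_y),\qquad d=4\ell^2,\qquad s=\frac{c}{2\ell}.
$$
At leading order, the linear spreading speed of this orientation is $c=4\ell$, that is, $s=2$. For $0<s<2$, let $a_s$ be the unique positive bounded solution of
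$$
a''+sa'+\rho(z)a-a^3=0,\qquad z\in\mathbb R;\tag{1.3}
$$
see Lemma 2.1. We write $a(\xi)=a_s(\xi/2\ell)$ and define
$$
Q_s=\frac{\int e^{sz}(a_s')^2\,dz}{\int e^{sz}a_s^2\,dz},\qquad
\Lambda(s,r)=\sup\operatorname{spec}_{L^2(\mathbb R)}\Big(r\partial_z^2-\frac{s^2}{4r}+\rho-2a_s^2\Big).\tag{1.4}
$$

### 1.2 Main results

We begin with the fronts whose stability is at issue.

**Theorem 1 (Fronts and their wavenumbers).** *Let $|k_y|<1$ and $0<c<4\ell$. For all small $\varepsilon>0$ there are $k_x$ and a profile $U$ such that*
$$
v^\varphi=U(\xi,\,k_xx+k_yy+\varphi),\qquad \varphi\in\mathbb R,
$$
*are fronts of (1.2), with exponential convergence as $\xi\to\pm\infty$. As $\varepsilon\to0$, locally uniformly in $(k_y,c)$, we have $U\to2a(\xi)\cos\theta$ in $L^\infty(\mathbb R,H^2(\mathbb T))$ and*
$$
k_x=\ell+\mu\,\frac{s^2-3Q_s}{8\ell^3}+o(\mu).\tag{1.5}
$$
*The coefficient $s^2-3Q_s$ equals $-2(\sqrt2-1)s+o(s)$ as $s\to0$, is positive for $s\ge\sqrt3$, and tends to $1$ as $s\to2$.*

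Slow growth therefore stretches the stripes, and fast growth compresses them. This quantifies the non-monotone strain found numerically in [12, §2.3]. The limit $s\to2$ in (1.5) matches the wavenumber $\ell+\mu/(8\ell^3)+O(\mu^2)$ predicted for free invasion.

To study stability, we pose (1.2) on the strip
$$
\Sigma=\mathbb R\times\big(\mathbb R/\tfrac{2\pi}{\kappa}\mathbb Z\big),\qquad \kappa>0,\quad 1/\kappa\notin\mathbb N.
$$
The critical wave vectors are $\pm\mathbf k_j$, where
$$
\mathbf k_j=(\ell_j,j\kappa),\qquad \ell_j=\sqrt{1-j^2\kappa^2},\qquad j\in J=\{j\in\mathbb Z:|j|\kappa<1\}.
$$
We fix a front with $\mathbf k=\mathbf k_{j_*}$ and set
$$
\lambda_*=\max_{j\ne j_*}\Lambda(s,\ell_j^2/\ell^2),
$$
with $\lambda_*=-\infty$ if $J=\{j_*\}$. Perturbations at time $T$ are measured in the norm
$$
\|w\|_\eta=\sup\,\omega(\xi)|w|,\qquad \omega(\xi)=\min\{1,e^{\eta\xi}\}.
$$

**Theorem 2 (Nonlinear stability and instability).** *Let $0<c<4\ell$, and let $\eta>0$ be sufficiently small.*

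*(i) Suppose $\lambda_*<0$. For each $M>0$ and $0<\gamma<c\eta-9\eta^2$ there are $\varepsilon_0,\delta_0,C>0$ with the following property. If $\varepsilon<\varepsilon_0$,*
$$
\|v(0)\|_\infty\le M\qquad\text{and}\qquad \delta:=\|v(0)-v^\varphi(0)\|_\eta\le\delta_0,
$$
*then $v$ is global, and there is $\varphi_\infty$ with $|\varphi_\infty-\varphi|\le C\delta$ and*
$$
\|v(T)-v^{\varphi_\infty}(T)\|_\eta\le C\delta e^{-\gamma T},\qquad T\ge0.\tag{1.6}
$$

*(ii) Suppose $\lambda_*>0$. There are $\varepsilon_0,\delta_1>0$ such that, for each $\varepsilon<\varepsilon_0$, there are solutions with $\|v(0)-v^0(0)\|_\infty$ arbitrarily small and $\inf_\varphi\|v(T)-v^\varphi(T)\|_\eta\ge\delta_1$ at some time $T$.*

*The constants can be chosen uniformly for speeds near $c$.*

Perturbations in (i) need not be localized, and they need not be small beyond a fixed distance in $\xi$ behind the interface. Given $\sigma\in(0,1)$, choose $\eta<\sigma c/18$ and $\gamma=(1-\sigma/2)c\eta$. Then (1.6) implies
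$$
\sup_{X\ge\sigma cT}|v-v^{\varphi_\infty}|\le C\delta e^{-\sigma c\eta T/2}.
$$
Thus all but a fraction $\sigma$ of the newly grown region becomes a perfect crystal. Corollary 5.2 extends the convergence to seeds that are far from the front.

The sign of $\lambda_*$ can be determined in several regimes. Below, "stable" and "unstable" mean that (i) or (ii) of Theorem 2 applies.

**Theorem 3 (Orientation selection).** *There are universal constants $s_0,r_0>0$ such that the following hold.*

1. *Parallel fronts, $k_y=0$, are stable in every strip for $2\sqrt2\le c<4$. If $\kappa>1$, and in particular in one space dimension, they are stable for all $0<c<4$.*
2. *Every oblique front, $k_y\neq0$, is unstable when $c$ is sufficiently close to $4\ell$.*
3. *The fronts with the largest $|k_y|$ in the strip are stable for $0<s\le s_0$.*
4. *If $\min_j\ell_j^2<r_0\ell^2$, the front is unstable for all sufficiently small $c$. This applies to parallel fronts whenever $\kappa<r_0/2$.*

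### 1.3 Earlier work and techniques

**Existence.** Parallel fronts near onset were constructed in [11] and continued there to small angles; these are Theorems 1 and 2 of [12]. Theorem 1 above treats all angles short of perpendicular and adds (1.5). Its proof uses the modulated front ansatz of [6], and the farfield-core decomposition and preconditioning of [11].

**Stability.** Spectral stability of quenched fronts is known near detachment in the complex Ginzburg–Landau equation [10]. Nonlinear stability of pattern-forming fronts without a quench has been shown for the Swift–Hohenberg equation [5] and the FitzHugh–Nagumo system [1, 2], using diffusive stability of the pattern in the wake. We know of no earlier nonlinear stability or instability theorem for quenched Swift–Hohenberg fronts, and Theorems 2 and 3 are our main contribution.

**Orientation.** The dependence of orientation on speed was explored in [3] using simulations, continuation and reduced equations. The instability of rolls parallel to a stationary wall against cross rolls goes back to [17].

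**Techniques.** We do not track the diffusive relaxation of the wake. We prove instead that the weighted distance to the family of fronts contracts over one long time step. A compactness argument reduces this to a linear estimate near the interface and a nonlinear estimate for arbitrary bounded amplitudes in the far wake. The latter uses the localized energy flux bounds of [8, 9]. The use of amplitude equations to obtain a priori bounds follows [15].

### 1.4 Overview

Section 2 analyzes the amplitude equations, and Section 3 proves Theorem 1. Section 4 passes from (1.2) to the amplitude equations. Sections 5 and 6 prove Theorems 2 and 3. Solutions are mild solutions in $L^\infty$. In all arguments with sequences $\varepsilon_n\to0$, the speed may be replaced by a sequence $c_n\to c$, which gives the asserted local uniformity.

## 2 Amplitude equations: interface and wake

### 2.1 The scalar front

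Fronts of (1.3) were studied in [16]. We include a proof of the properties that we need.

**Lemma 2.1.** *For $0<s<2$, equation (1.3) has a unique positive bounded solution $a_s$. It is strictly decreasing, tends exponentially to $1$ at $-\infty$, and is comparable to $e^{\nu z}$ at $+\infty$, where $\nu=-s/2-\sqrt{1+s^2/4}$. Moreover, $s^2/4\le Q_s<1$.*

*As $s\to2$, $a_s\to0$ locally uniformly. As $s\to0$, $a_s$ converges uniformly to a positive solution $a_0$ with $a_0(0)=1/2$, and $Q_s=\frac23(\sqrt2-1)s+o(s)$.*

*Proof.* The constant $1$ is a supersolution. For $0<p^2<1-s^2/4$, small multiples of $-e^{-sz/2}\sin(pz)$ on $(-\pi/p,0)$, extended by zero, are subsolutions. Hence a positive solution exists.

Any positive bounded solution satisfies $a\le1$ by comparison. On $z>0$ we have $(e^{sz}a')'=e^{sz}(a+a^3)$, so boundedness forces $a'<0$ on $z\ge0$. On $z<0$ we have $(e^{sz}a')'=-e^{sz}a(1-a^2)$, which gives $a'<0$ there as well. The limits and rates follow, since $1$ and $0$ are saddles.

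For two solutions $a,\tilde a$, set $f=\log(a/\tilde a)$. Then $(e^{sz}a\tilde af')'=e^{sz}a\tilde a(a^2-\tilde a^2)$. Multiplying by $f$ and integrating shows that $f=0$.

Multiplying (1.3) by $e^{sz}a$ gives $\int e^{sz}(a')^2=\int e^{sz}(\rho a^2-a^4)$, so $Q_s<1$. Also,
$$
0\le\int\big((e^{sz/2}a)'\big)^2=(Q_s-s^2/4)\int e^{sz}a^2.\tag{2.1}
$$
A nonzero limit of $a_s$ as $s\to2$ would be a positive bounded solution for $s=2$. It would satisfy $1\le Q_2<1$, which is impossible.

As $s\to0$, the subsolutions are uniform, so every limit $a_0$ decreases from $1$ to $0$. It satisfies $(a_0')^2=\frac12(1-a_0^2)^2$ on $z\le0$ and $(a_0')^2=a_0^2+\frac12a_0^4$ on $z\ge0$. This forces $a_0(0)=1/2$ and determines $a_0$. Monotonicity makes the convergence uniform.

The right tails decay uniformly exponentially, and $\int_{-\infty}^{-R}(a_s')^2\le C(1-a_s(-R))$. Hence $s\int e^{sz}a_s^2\to1$ and
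$$
\int e^{sz}(a_s')^2\to\int_{1/2}^1\frac{1-a^2}{\sqrt2}\,da+\int_0^{1/2}a\sqrt{1+a^2/2}\,da=\tfrac23(\sqrt2-1).\qquad\square
$$

The positive function $e^{sz/2}a_s\in L^2$ lies in the kernel of
$$
H^0=\partial_z^2-s^2/4+\rho-a_s^2.
$$
It is therefore the ground state: $H^0\le0$, and $0$ is a simple, isolated eigenvalue.

### 2.2 Competing orientations and the linearization

For $A=(A_j)_{j\in J}$, write
$$
\langle A\rangle=\sum_j2\operatorname{Re}\big(A_j(X,T)e^{i\mathbf k_j\cdot\mathbf x}\big).
$$
Let $\mathbf e_j$ be the standard basis vectors and $d_j=4\ell_j^2\le4$. The amplitude system is
$$
\partial_TA_j=d_j\partial_X^2A_j+\rho(\xi)A_j-\Big(|A_j|^2+2\sum_{i\ne j}|A_i|^2\Big)A_j.\tag{2.2}
$$
Each $|A_j|$ is a subsolution of $B_T=d_jB_{XX}+B-B^3$. Bounded solutions therefore satisfy
$$
|A_j(T)|\le\max\{1,\|A_j(0)\|_\infty\},\qquad |A_j(T)|^2\le(1-e^{-2T})^{-1}.\tag{2.3}
$$

The system has the solutions $e^{i\varphi}a(\xi)\mathbf e_{j_*}$. In the frame $\xi$, the linearization decouples into
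$$
L_{\rm r}=d\partial_\xi^2+c\partial_\xi+\rho-3a^2,\qquad L_{\rm i}=d\partial_\xi^2+c\partial_\xi+\rho-a^2,
$$
acting on the real and imaginary parts of $e^{-i\varphi}W_{j_*}$, and
$$
L_j=d_j\partial_\xi^2+c\partial_\xi+\rho-2a^2,\qquad j\ne j_*,
$$
acting on $W_j$.

Each operator is self-adjoint in $L^2(e^{c\xi/d_j}d\xi)$, with $d_{j_*}=d$, and has strictly negative essential spectrum there. Conjugation and rescaling turn $L_{\rm i}$ into $H^0$, $L_{\rm r}$ into $H^0-2a_s^2<0$, and $L_j$ into the operator in (1.4) with $r=\ell_j^2/\ell^2$.

For a solution $W$ of the linearized system, let $W^+$ be its orthogonal projection onto the finitely many eigenspaces with nonnegative eigenvalues. Set
$$
\gamma_1=c\eta-9\eta^2.
$$

**Lemma 2.2.** *For small $\eta>0$, the projection is bounded in $\|\cdot\|_\eta$, its range consists of functions with $\omega W^+\to0$ as $\xi\to\pm\infty$, and*
$$
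\|W(T)-W^+(T)\|_\eta\le Ce^{-\gamma_1T}\|W(0)\|_\eta .
$$

*Proof.* The potentials tend to $V_-\in\{0,-1,-2\}$ at $-\infty$ and to $V_+=-1$ at $+\infty$. In the weighted supremum norm the operators are sectorial. Their spectrum in $\operatorname{Re}\lambda>\max\{-1,4\eta^2-c\eta\}$ consists of isolated eigenvalues [13, Ch. 5, Appendix].

For such $\lambda$, the two roots of $d_j\nu^2+c\nu+V_\pm=\lambda$ are separated in real part by $-c/(2d_j)$. They are also separated by $-\eta$ in the case of $V_-$, and by $0$ in the case of $V_+$. Both spaces therefore select the same solutions at each end. Eigenfunctions, generalized eigenfunctions and spectral projections agree, and $\omega\psi$ and $e^{c\xi/d_j}\psi/\omega$ decay exponentially for every eigenfunction $\psi$.

For small $\eta$, the self-adjoint operators have no spectrum in $[-\gamma_1,0)$. The estimate follows from the theory of analytic semigroups. $\square$

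### 2.3 A nonlinear estimate in the wake

The next bound requires no smallness.

**Lemma 2.3.** *Consider (2.2) with $\rho\equiv1$, and let $E=e^{i\varphi}\mathbf e_{j_*}$. If $\|A(0)\|_\infty\le M$ and $|A(X,0)-E|\le\alpha e^{-\eta X}$, then*
$$
|A(X,T)-E|\le C(M,\eta)\,\alpha\,e^{-\eta X+9\eta^2T},\qquad T\ge0.
$$
*The same implication holds for solutions of the linearization at $E$, in place of $A-E$.*

*Proof.* The linearization consists of heat equations with diffusivities at most $4$ and nonpositive constant potentials. The last claim follows by comparison.

By (2.3), $A-E$ solves a linear parabolic system with bounded coefficients. Hence $|A-E|\le C(T)\alpha e^{-\eta X}$. This proves the claim for $T\le1$, and smoothing gives the same bound for $A_X$ at $T=1$. Define
$$
e=\sum_jd_j|\partial_XA_j|^2+\tfrac12(1-|A|^2)^2+\sum_{i<j}|A_i|^2|A_j|^2\ge0.
$$
Since $e$ vanishes at $E$, we have $e\le C\alpha^2e^{-2\eta X}$ at $T=1$. Moreover,
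$$
e_T=-2|A_T|^2+2\,\partial_X\operatorname{Re}\sum_jd_j\,\partial_X\bar A_j\,\partial_TA_j.
$$
With $g=e^{-3\eta|X-X_0|}$, Young's inequality gives
$$
\frac{d}{dT}\int ge\le\frac{9\eta^2}{2}\int g\sum_jd_j^2|\partial_XA_j|^2\le18\eta^2\int ge.
$$
Thus $\int ge\le C\alpha^2e^{-2\eta X_0+18\eta^2T}$, and
$$
\int_{X_0}^{X_0+1}|A_X|\,dX\le C\alpha e^{-\eta X_0+9\eta^2T}.
$$
Sum over $X_0\in X+\mathbb N_0$ and use that $A(\cdot,T)\to E$ at $+\infty$. $\square$

## 3 Fronts and selected wavenumbers

We prove Theorem 1. Write $k_x=\ell+\varepsilon q$ with $q$ small, and let $\beta=c/d$. The profile must solve
$$
\mathcal LU+\rho U-\tfrac13U^3=0,\qquad
\mathcal L=-\varepsilon^{-2}\big(1+(\varepsilon\partial_\xi+k_x\partial_\theta)^2+k_y^2\partial_\theta^2\big)^2+c\partial_\xi.\tag{3.1}
$$

### 3.1 Preconditioning

On $e^{i\zeta\xi+in\theta}$, the operator $\mathcal L$ has the symbol
$$
m_n(\zeta)=-\varepsilon^{-2}h_n(\zeta)^2+ic\zeta,\qquad h_n(\zeta)=1-(\varepsilon\zeta+nk_x)^2-n^2k_y^2.
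$$
In particular,
$$
m_1(\zeta)=-(\zeta+q)^2\big(2\ell+\varepsilon(\zeta+q)\big)^2+ic\zeta.\tag{3.2}
$$
We denote by $m^0_{\pm1}$ the limits of $m_{\pm1}$ as $\varepsilon\to0$.

Fix $\eta_0>0$ smaller than the positive root of $d\nu^2+c\nu=2$. Let $\mathcal Y$ be the space of real functions $w$ such that $e^{\beta\xi/2}w$ and $e^{-\eta_0\xi}w$ belong to $L^2(\mathbb R,H^2(\mathbb T))$. Define $\mathcal X$ in the same way, with $H^{3/4}$ in place of $L^2$. Then $\mathcal X\subset\mathcal Y\cap L^\infty(\mathbb R,H^2(\mathbb T))$, and elements of $\mathcal X$ decay exponentially at both ends.

Consider $-\eta_0\le\operatorname{Im}\zeta\le\beta/2$. Put $h=h_n(\operatorname{Re}\zeta)$ and $p=\varepsilon\operatorname{Re}\zeta+nk_x$, so that $p^2\le1+|h|$. Since
$$
h_n(\zeta)=h+\varepsilon^2(\operatorname{Im}\zeta)^2-2i\varepsilon p\operatorname{Im}\zeta,
$$
we find
$$
\operatorname{Re}h_n^2\ge\tfrac12h^2-C\varepsilon^2,\qquad|\operatorname{Im}h_n^2|\le C(h^2+\varepsilon^2).\tag{3.3}
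$$
For a large fixed constant $b$, it follows that
$$
|b-m_n(\zeta)|\ge C^{-1}\big(1+|\zeta|+\varepsilon^{-2}h^2\big).
$$
Let $\mathcal N=\{|n|=1,\ |\operatorname{Re}\zeta|\le\ell/(2\varepsilon)\}$. If $|n|\ne1$ and $|\operatorname{Re}\zeta|\le\ell/(2\varepsilon)$, then $|h|\ge1/2$. Therefore
$$
|b-m_n|\ge C^{-1}(1+|\zeta|)^2\ \text{ on }\mathcal N,\qquad
|b-m_n|\ge C^{-1}(\varepsilon^{-1}+|\zeta|)\ \text{ off }\mathcal N.\tag{3.4}
$$
On $\mathcal N$ we also have $|m_n-m_n^0|\le C\varepsilon(1+|\zeta|)^3$.

Let $G_\varepsilon=(b-\mathcal L)^{-1}$. Let $G_0$ have the symbol $(b-m_n^0)^{-1}$ for $|n|=1$, and zero otherwise. The symbols are analytic in the strip, so both weights define the same operators. Plancherel's theorem and (3.4) give, uniformly in $q$,
$$
\|G_\varepsilon-G_0\|_{\mathcal Y\to\mathcal X}\le C\varepsilon^{1/4}.\tag{3.5}
$$
By dominated convergence, $G_\varepsilon$ is strongly continuous in $q$.

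### 3.2 Farfield-core decomposition

We use the standard family of small stripes [4, 14]. In our scaling, the even stripe with wave vector $(k_x,k_y)$ depends continuously on $q$ and satisfies, in every $H^m(\mathbb T)$,
$$
S(\theta)=2\sqrt{1-q^2(2\ell+\varepsilon q)^2}\,\cos\theta+O(\varepsilon^2).
$$
Choose a smooth cutoff $\chi$ with $\chi=1$ on $\xi\le-2$ and $\chi=0$ on $\xi\ge-1$. With $U=\chi S+w$, equation (3.1) becomes
$$
F_\varepsilon(w,q):=w-G_\varepsilon\Big[(\rho+b)w-\tfrac13\big((\chi S+w)^3-(\chi S)^3\big)+R\Big]=0.
$$
The residual $R=\mathcal L(\chi S)+\rho\chi S-\frac13(\chi S)^3$ is supported in $-2\le\xi\le-1$. Its modes $|n|=1$ converge as $\varepsilon\to0$, by (3.2). Its other modes remain bounded in $\mathcal Y$, because the corresponding part of $S$ is $O(\varepsilon^2)$.

By (3.5), $F_\varepsilon$ and $\partial_wF_\varepsilon$ converge uniformly on bounded sets to $F_0$ and $\partial_wF_0$, where $F_0:\mathcal X\times\mathbb R\to\mathcal X$ is smooth near $q=0$. Zeros of $F_0$ are the functions $w=2\operatorname{Re}(We^{i\theta})$ for which $A=\chi\sqrt{1-dq^2}+W$ solves
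$$
d(\partial_\xi+iq)^2A+cA'+\rho A-|A|^2A=0.
$$
One zero is $(w_*,0)$, with $w_*=2(a-\chi)\cos\theta$.

The derivative $DF_0(w_*,0)$ differs from $(w,q)\mapsto w$ by terms in the range of $G_0$. Its invertibility thus reduces to that of
$$
(W,q)\mapsto L_{\rm r}\operatorname{Re}W+i\big(L_{\rm i}\operatorname{Im}W+2dq\,a'\big),
$$
from $H^2\times\mathbb R$ to $L^2$, with the weights of $\mathcal Y$.

Counting spatial roots at $\pm\infty$ shows that $L_{\rm r}$ has Fredholm index $0$ and $L_{\rm i}$ has index $-1$. Both are injective, since $L_{\rm r}<0$ and since $a$ does not decay at $-\infty$. The cokernel of $L_{\rm i}$ is spanned by $e^{\beta\xi}a$, and $\int e^{\beta\xi}aa'<0$. Hence $DF_0(w_*,0)$ is invertible.

For small $\varepsilon$, the map $(w,q)\mapsto(w,q)-DF_0(w_*,0)^{-1}F_\varepsilon(w,q)$ preserves a small product of balls around $(w_*,0)$. It is a contraction in $w$ and continuous in $q$. Solving first for $w=w(q)$ leaves a continuous self-map of an interval, which has a fixed point. The radius of the balls can be taken to zero with $\varepsilon$, so $(w,q)\to(w_*,0)$. This proves existence and the convergence of $U$.

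### 3.3 The selected strain

Set $V=e^{\beta\xi/2}U$ and $H=e^{\beta\xi/2}\big((\rho+b)U-\frac13U^3\big)$. Both converge in $L^2(\mathbb R,H^2(\mathbb T))$ as $\varepsilon\to0$. Their Fourier transforms satisfy $(b-m_n)\hat V_n=\hat H_n$, where $m_n$ is now evaluated at $\zeta+i\beta/2$ with $\zeta\in\mathbb R$.

The product $H\partial_\theta V$ is a $\theta$-derivative and integrates to zero. This gives the exact identity
$$
\sum_nn\int\operatorname{Im}m_n\,|\hat V_n|^2\,d\zeta=0.\tag{3.6}
$$
Since $d\beta=c$, formula (3.2) yields
$$
\operatorname{Im}m_1=-cq-4\ell\beta\varepsilon\Big(\tfrac32(\zeta+q)^2-\tfrac18\beta^2\Big)+O\big(\varepsilon^2(1+|\zeta|)^3\big).
$$
The same formula holds for $-\operatorname{Im}m_{-1}$, with $\zeta$ replaced by $-\zeta$. With $g_n=\varepsilon^{-1}(n\operatorname{Im}m_n+cq\mathbf 1_{|n|=1})$, identity (3.6) reads
$$
\frac{cq}{\varepsilon}\sum_{|n|=1}\|\hat V_n\|_{L^2}^2=\sum_n\int\frac{g_n}{|b-m_n|^2}\,|\hat H_n|^2\,d\zeta.
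$$
By (3.4), the quotient in the integrand is bounded by $C(1+|n|)$. For $|n|\ne1$ it tends to zero pointwise, because $|m_n|\ge C^{-1}\varepsilon^{-2}$ at fixed $\zeta$. Dominated convergence, with $\tilde a=e^{\beta\xi/2}a$, gives
$$
\lim_{\varepsilon\to0}\frac q\varepsilon=-\frac{4\ell\beta}{c}\Big(\frac32\,\frac{\|\tilde a'\|_{L^2}^2}{\|\tilde a\|_{L^2}^2}-\frac{\beta^2}8\Big)=\frac{s^2-3Q_s}{8\ell^3}.
$$
Here we used $\beta^2=s^2/d$, and (2.1) in the form $\|\tilde a'\|^2/\|\tilde a\|^2=(Q_s-s^2/4)/d$. This proves (1.5). The remaining claims of Theorem 1 follow from Lemma 2.1. $\square$

## 4 From the Swift–Hohenberg equation to amplitudes

Let $K_\varepsilon(T)$ be the kernel on $\Sigma$ of the semigroup generated by $-\varepsilon^{-2}(1+\Delta)^2$. Let $\Gamma_j$ be the heat kernel with diffusivity $d_j$, and set
$$
K^0_\varepsilon(T)=\frac{\kappa}{2\pi}\sum_{j\in J}2\cos(\mathbf k_j\cdot\mathbf x)\,\varepsilon\,\Gamma_j(\varepsilon x,T).
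$$

**Lemma 4.1.** *Fix $\eta\geq0$ and $T_0>0$. In $L^1(\Sigma,e^{\eta\varepsilon|x|}d\mathbf x)$, the kernels $K_\varepsilon(T)$ are bounded uniformly for $T\le T_0$ and small $\varepsilon$. In the same norm, $K_\varepsilon-K_\varepsilon^0\to0$ uniformly on compact subsets of $(0,T_0]$.*

*Proof.* For $t=T/\varepsilon^2\le1$, boundedness follows from the usual bounds on parabolic fundamental solutions [7]. Let $t\ge1$.

The coefficient of $e^{im\kappa y}$ has Fourier transform proportional to $e^{-th(p)^2}$, with $h(p)=1-p^2-m^2\kappa^2$. The weights $e^{\pm\eta\varepsilon x}$ shift $p$ by $\pm i\eta\varepsilon$. As in (3.3), the shifted symbol is bounded by $Ce^{-th(p)^2/2}$. We use the inequality
$$
\|f\|_{L^1}^2\le C\|\hat f\|_{L^2}\|\hat f'\|_{L^2}.
$$

The modes with $|m|\kappa>1$ contribute $O(e^{-t/C})$ in total. For the finitely many remaining modes, $h$ has simple zeros at $\pm\ell_m$, which we separate by a partition of unity. Each piece has $L^2$ norm $O(t^{-1/4})$, and its derivative has $L^2$ norm $O(t^{1/4})$. This proves boundedness.

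After the substitution $p=\pm\ell_m+\varepsilon\zeta$, each piece converges in $H^1(d\zeta)$ to the correspondingly shifted Gaussian $e^{-Td_m(\zeta\pm i\eta)^2}$. This proves convergence. $\square$

Define the demodulations
$$
D_jf(X)=\frac\kappa{2\pi}\int_0^{2\pi/\kappa}f\,e^{-i\mathbf k_j\cdot\mathbf x}\,dy.
$$
From now on, "locally uniformly" refers to compact subsets of $\{X\in\mathbb R,\ T>0\}$ and includes uniformity in $y$.

**Lemma 4.2.** *Let $\varepsilon_n\to0$, and let $z_n$ solve $\partial_Tz_n=-\varepsilon_n^{-2}(1+\Delta)^2z_n+f_n$ on $[0,T_0]$, with $|z_n(0)|+|f_n|\le Ce^{\eta|X|}$. Along a subsequence, $D_jz_n(0)$ and $D_jf_n$ have local weak-$*$ limits $Z_j(0)$ and $F_j$. Moreover, $z_n-\langle Z\rangle\to0$ locally uniformly, where $\partial_TZ_j=d_j\partial_X^2Z_j+F_j$.*

*Proof.* By Lemma 4.1, we may replace $K_\varepsilon$ by $K_\varepsilon^0$ in Duhamel's formula. The result is $\langle Z^n\rangle$, where $Z_j^n$ solves the heat equation with data $D_jz_n(0)$ and forcing $D_jf_n$. Convolution with the heat kernel turns weak-$*$ convergence into locally uniform convergence. $\square$

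We apply this lemma in two situations. In both, the quench lies at $X=cT+Y_n$, with $Y_n$ converging in $[-\infty,\infty]$, so that $\rho$ may become constant in the limit.

**(a) Bounded solutions.** If $v_n$ are uniformly bounded solutions of (1.2), then $v_n-\langle A\rangle\to0$ along a subsequence, and $A$ solves (2.2).

Indeed, substitute $\langle A\rangle$ into $f_n=\rho v_n-v_n^3/3$. Nonresonant products disappear by averaging in $y$ and the Riemann–Lebesgue lemma. A nonzero vector is a sum of two unit vectors in at most one way. Hence three critical vectors add up to a critical vector only if two of them cancel. Counting these terms gives (2.2).

**(b) Differences.** A multiple $z_n$ of the difference of two solutions $v_n,\tilde v_n$ has forcing
$$
f_n=\big(\rho-\tfrac13(v_n^2+v_n\tilde v_n+\tilde v_n^2)\big)z_n.\tag{4.1}
$$
Suppose that $v_n$ and $\tilde v_n$ are bounded with the same limit $A$, and that $|z_n|\le Ce^{\eta|X|}$. The same computation shows that $Z$ solves the linearization of (2.2) at $A$.

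**Lemma 4.3.** *For each $M$ there are $M'$ and $\varepsilon_0$ such that, for $\varepsilon<\varepsilon_0$, solutions with $\|v(0)\|_\infty\le M$ are global and satisfy $\|v(T)\|_\infty\le M'$.*

*Proof.* We may assume $M>4|J|$, and we allow an arbitrary initial position of the quench. By Lemma 4.1 and Duhamel's formula, there are $C_0$ and $T_1>0$, independent of $\varepsilon$, such that $\|v(T)\|_\infty\le C_0M$ for $T\le T_1$. Choose $M'>\max\{C_0,2|J|\}M$.

Suppose that, for $\varepsilon_n\to0$, the norm first reaches $M'$ at times $T_n\in[T_1,1]$. Translate an almost maximal point to $x=0$ and apply (a), setting $f_n=0$ after $T_n$. By (2.3), $|\langle A\rangle|\le2|J|M<M'$, a contradiction.

The same argument at $T=1$, with the second bound in (2.3), gives $\|v(1)\|_\infty\le M$ for small $\varepsilon$. Now iterate. $\square$

## 5 Nonlinear stability and instability

### 5.1 One long time step

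By (4.1), Lemma 4.1 and Gronwall's inequality, two solutions bounded by $M'$ satisfy
$$
\|v(T')-\tilde v(T')\|_\eta\le C(T)\,\|v(0)-\tilde v(0)\|_\eta,\qquad 0\le T'\le T.\tag{5.1}
$$
The following proposition sharpens this bound near a front.

**Proposition 5.1.** *Given $M'$ and small $\eta$, there is a constant $C_1$ such that the following holds for every $T>0$. Let $\varepsilon_n\to0$ and $\varphi_n\to\varphi$. Let $v_n$ be solutions bounded by $M'$, with*
$$
0<\delta_n=\|v_n(0)-v^{\varphi_n}(0)\|_\eta\to0,\qquad w_n=(v_n-v^{\varphi_n})/\delta_n.
$$
*Along a subsequence, $w_n-\langle W\rangle\to0$ locally uniformly. Here $W$ solves the linearization of (2.2) at $e^{i\varphi}a\mathbf e_{j_*}$, with $\|W_j(0)\|_\eta\le1$, and*
$$
\limsup_{n\to\infty}\|w_n(T)-\langle W^+(T)\rangle\|_\eta\le C_1e^{-\gamma_1T}.\tag{5.2}
$$

*Proof.* By (5.1), $\|w_n\|_\eta$ is bounded on $[0,T]$. Hence $v_n-v^{\varphi_n}\to0$ locally uniformly, and Theorem 1 together with (b) gives $W$.

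Pass to a subsequence that realizes the upper limit in (5.2). Choose points where the weighted supremum is attained up to $1/n$, and let $\xi_n$ be their comoving positions at time $T$. If $\xi_n$ is bounded, (5.2) follows from local convergence and Lemma 2.2.

Otherwise, we may assume $\xi_n\to\pm\infty$. Then $\omega(\xi_n)W^+(\xi_n,T)\to0$. Translate the chosen points to $X=0$, and let $z_n$ be the translate of $\omega(\xi_n)w_n$. It remains to bound $z_n$ at $X=0$ and time $T$. We have
$$
|z_n|\le C(T)e^{\eta|X|},\qquad |z_n(X,y,0)|\le\frac{\omega(\xi_n)}{\omega(X+\xi_n+cT)}.\tag{5.3}
$$

*Ahead of the quench.* Let $\xi_n\to+\infty$. Both solutions tend to zero locally, and $\rho\equiv-1$ in the limit. By (b), $\partial_TZ_j=d_j\partial_X^2Z_j-Z_j$ with $|Z_j(0)|\le1$. Thus $|Z_j(T)|\le e^{-T}\le e^{-\gamma_1T}$.

*In the wake.* Let $\xi_n\to-\infty$. Now $\rho\equiv1$ in the limit. Since $q\to0$, the translated fronts converge along a subsequence to $\langle E\rangle$, with $E=e^{i\tilde\varphi}\mathbf e_{j_*}$. By (5.3),
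$$
|Z_j(X,0)|\le e^{-\eta cT}e^{-\eta X}.
$$
The difference of the two solutions is $\alpha_nz_n$, where $\alpha_n=\delta_n/\omega(\xi_n)$. We may assume $\alpha_n\to\alpha\in[0,\infty]$.

- If $\alpha=\infty$, then $z_n\to0$, since both solutions are bounded.
- If $0<\alpha<\infty$, then (a) gives $Z=(A-E)/\alpha$, where $A$ solves (2.2) and $|A_j(0)|\le M'$.
- If $\alpha=0$, then (b) shows that $Z$ solves the linearization at $E$.

In the last two cases, Lemma 2.3 gives
$$
|Z(0,T)|\le Ce^{-\eta cT+9\eta^2T}=Ce^{-\gamma_1T},
$$
with $C$ independent of $\alpha$ and $T$. $\square$

Restarting at a later time and recentering the quench changes only the phase of the front. The proposition can therefore be applied on successive time intervals.

### 5.2 Stability

We prove Theorem 2(i). Take $M'$ from Lemma 4.3. Since $\lambda_*<0$, only the phase mode survives in $W^+$. Thus
$$
W^+=i\tau e^{i\varphi}a\,\mathbf e_{j_*},\qquad \tau\in\mathbb R,\quad|\tau|\le C_2,
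$$
with $C_2$ independent of $T$.

The profiles $U$ converge in $L^\infty(\mathbb R,H^2(\mathbb T))$, and $H^2(\mathbb T)\subset C^{1,1/2}$. Hence, uniformly in space,
$$
\delta_n^{-1}\big(v^{\varphi_n+\tau\delta_n}-v^{\varphi_n}\big)=-2\tau a\sin(\mathbf k\cdot\mathbf x+q_nX+\varphi_n)+o(1).
$$
Since $q_n\to0$ and $\omega a\to0$ at $\pm\infty$, the right side equals $\langle W^+\rangle+o(1)$ in $\|\cdot\|_\eta$ at time $T$.

Fix $T$ with $2C_1e^{-\gamma_1T}\le e^{-\gamma T}$. We claim that, for all small $\varepsilon$ and $\delta=\|v(0)-v^\varphi(0)\|_\eta$, every solution bounded by $M'$ admits a phase $\varphi'$ with
$$
|\varphi'-\varphi|\le C_2\delta,\qquad\|v(T)-v^{\varphi'}(T)\|_\eta\le e^{-\gamma T}\delta.\tag{5.4}
$$
Otherwise there is a sequence of counterexamples with $\varepsilon_n,\delta_n\to0$. Along a subsequence, (5.2) shows that $\varphi_n'=\varphi_n+\tau\delta_n$ satisfies (5.4), a contradiction.

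Iterating (5.4) produces phases $\varphi_m$ with
$$
\|v(mT)-v^{\varphi_m}(mT)\|_\eta\le e^{-\gamma mT}\delta,\qquad|\varphi_{m+1}-\varphi_m|\le C_2e^{-\gamma mT}\delta.
$$
Let $\varphi_\infty$ be their limit. Since $\|v^\varphi-v^{\varphi'}\|_\infty\le C|\varphi-\varphi'|$, estimate (1.6) follows from (5.1). $\square$

The basin of attraction also contains seeds of any size and location.

**Corollary 5.2.** *Suppose $\lambda_*<0$, and let $A_0\ge0$ be bounded, continuous and not identically zero. There is $\delta_2>0$ such that, for small $\varepsilon$, every solution with*
$$
\|v(0)-2A_0(X)\cos(\mathbf k\cdot\mathbf x)\|_\infty\le\delta_2
$$
*satisfies $\|v(T)-v^{\varphi_\infty}(T)\|_\eta\le Ce^{-\gamma T}$ for some $\varphi_\infty$.*

*Proof.* Let $A\mathbf e_{j_*}$ solve (2.2) with data $A_0\mathbf e_{j_*}$. At positive times, $A$ lies between a subsolution from Lemma 2.1 and a constant supersolution. By monotonicity and uniqueness, both evolve to $a$, locally uniformly in $\xi$. On $\xi\ge0$, comparison gives $A\le C(e^{-T}+e^{\nu\xi/2\ell})$. Hence $\|A(T)-a\|_\eta\to0$.

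Now fix $T$ and let $(\varepsilon,\delta_2)\to0$. Apply (a) at bounded $\xi$ and along translates $\xi_n\to+\infty$. At $-\infty$, use Lemma 4.3 and $\omega\to0$. This gives
$$
\limsup\|v(T)-v^0(T)\|_\eta\le2\|A(T)-a\|_\eta+Ce^{-T}.
$$
For large $T$, the right side is smaller than the constant $\delta_0$ associated with the bound $M'$. Theorem 2(i) then applies from time $T$. $\square$

### 5.3 Instability

We prove Theorem 2(ii). Choose orthonormal eigenfunctions $\psi$ for all positive eigenvalues of the operators $L_j$, $j\ne j_*$. Let $\lambda_0>0$ be the smallest of these eigenvalues. Define $Pw$ to be the vector with components
$$
\int e^{c\xi/d_j}\,\psi(\xi)\,D_jw\;d\xi,
$$
and define $PW$ in the same way, with $W_j$ in place of $D_jw$.

By the decay established in Lemma 2.2, $|Pw|\le C_P\|w\|_\eta$. In the setting of Proposition 5.1, $Pw_n\to PW$ at times $0$ and $T$. Furthermore,
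$$
|PW(T)|\ge e^{\lambda_0T}|PW(0)|,\qquad\|\langle W^+(T)\rangle\|_\eta\le C_3\big(|PW(T)|+1\big).
$$

Consider the cone $\|w\|_\eta\le K|Pw|$. Choose $K>2C_3$ so large that the cone contains $\langle\psi\mathbf e_j\rangle$, for one of the eigenfunctions and all small $\varepsilon$. If $w_n(0)$ lies in the cone, then $|PW(0)|\ge1/K$. Fix $T$ with $e^{\lambda_0T}>2$ and $C_3e^{\lambda_0T}/K\ge C_1+C_3$. Then (5.2) gives
$$
\limsup\|w_n(T)\|_\eta\le2C_3|PW(T)|<K|PW(T)|,\qquad|PW(T)|>2|PW(0)|.
$$
Arguing by contradiction as before, we obtain $\varepsilon_0,\delta_0>0$ with the following property. As long as $w=v-v^0$ lies in the cone and $\|w\|_\eta\le\delta_0$, one time step preserves the cone and at least doubles $|Pw|$.

Start from an arbitrarily small multiple of $\langle\psi\mathbf e_j\rangle$, which is a bounded function. After finitely many steps, $w$ lies in the cone with $\|w\|_\eta>\delta_0$. At that time $|Pw|\ge\delta_0/K$.

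Finally, $Pv^\varphi\to0$ as $\varepsilon\to0$, uniformly in $\varphi$ and in time. This follows from Theorem 1 and the Riemann–Lebesgue lemma, because $P$ involves only the modes $j\ne j_*$. For small $\varepsilon$, we conclude that
$$
\inf_\varphi\|v-v^\varphi\|_\eta\ge\frac{\delta_0}{2KC_P}.\qquad\square
$$

## 6 Orientation selection in fast and slow growth

We prove Theorem 3. Let $H_r$ be the operator in (1.4). Its essential spectrum lies in $(-\infty,-1]$. Hence the inequality $H_r\le-a_s^2$ implies $\Lambda(s,r)<0$, as one sees by testing with a principal eigenfunction.

**Fast parallel stripes.** For $r\le1$,
$$
H_r=rH^0+(1-r)\rho-\frac{s^2}4\Big(\frac1r-r\Big)-(2-r)a_s^2\le(1-r)\Big(1-\frac{s^2(1+r)}{4r}\Big)-a_s^2.
$$
Thus $\Lambda(s,r)<0$ whenever $s^2\ge4r/(1+r)$. This holds for all $r\le1$ if $s\ge\sqrt2$. For parallel fronts, all ratios satisfy $r\le1$, and $c=2s$. If $\kappa>1$, there are no competing orientations. This proves statement 1.

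**Fast oblique stripes.** For an oblique front, the mode $j=0$ has $r=\ell^{-2}>1$. As $s\to2$, we have $a_s\to0$ locally uniformly. Compactly supported test functions then give
$$
\liminf_{s\to2}\Lambda(s,r)\ge\sup\operatorname{spec}\big(r\partial_z^2-1/r+\rho\big)=1-1/r>0.
$$
This proves statement 2.

**Slow, maximally oblique stripes.** If $|k_y|$ is maximal, all ratios satisfy $r\ge1$, and
$$
H_r\le\partial_z^2+\rho-2a_s^2.
$$
At $s=0$, the right side equals $H^0-a_0^2$ and has strictly negative spectrum. Since $a_s\to a_0$ uniformly, this persists for $s\le s_0$. This proves statement 3.

**Cross rolls at slow interfaces.** The potential $\rho-2a_0^2$ tends to $1/2$ as $z\uparrow0$. A test function supported just to the left of $0$ shows that $\Lambda(0,r)>0$ for all $r$ below some $r_0>0$. For each such $r$, positivity persists for small $s$. Finally, the largest $j\in J$ satisfies $j\kappa>1-\kappa$, so $\min_j\ell_j^2<2\kappa$. This proves statement 4. $\square$

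## 7 Discussion and outlook

Near onset, the stability of a quenched front is decided at the interface, where the amplitude of the stripes may be too small to suppress a competing orientation. Disorder in the wake recedes faster than it can spread back in the weighted norm. Theorem 3 agrees qualitatively with the simulations in [3, 12], where stripes turn from parallel towards perpendicular as growth slows.

**Limits of the moduli space.** The threshold $\varepsilon_0$ is uniform only on compact subsets of $0<c<4\ell$. We do not treat the limits $c\to0$ or $c\to4\ell$ at fixed $\mu$, nor perpendicular stripes. The marginal case $\lambda_*=0$ is also left open. We expect fronts that mix two orientations near the interface to bifurcate there.

**Stability in the plane.** The strip may be arbitrarily wide, but $\varepsilon_0$ depends on its width. Our results therefore do not address zigzag modulations at arbitrarily long transverse scales. These are of particular interest for slowly grown stripes, which are stretched according to (1.5).
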